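\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\St}{\operatorname{St}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{Composant-preserving homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an indecomposable continuum which is tree-like or lies in the plane, and let $h$ be a homeomorphism that sends each composant of $M$ to itself. We prove that every composant contains an $h$-invariant continuum. Hence $h$ has a fixed point in every composant if the proper subcontinua of $M$ have the fixed point property, or if $h$ extends to a homeomorphism of the plane. We deduce that every homeomorphism $h$ of a tree-like continuum has a point $x$ such that the smallest continuum containing $x$ and $h(x)$ is invariant.
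\end{abstract}
\maketitle

\section{\bf Introduction}

A central problem of continuum theory is to decide which maps of tree-like continua and of plane continua have fixed points. Hamilton obtained fixed points for homeomorphisms of hereditarily decomposable, hereditarily unicoherent continua \cite{Ham38}, and for all maps of chainable continua \cite{Ham51}. Cartwright and Littlewood \cite{CL} and Bell \cite{Bell} proved that a homeomorphism of the plane has a fixed point in each invariant nonseparating continuum. Whether every nonseparating plane continuum has the fixed point property is the classical \emph{plane fixed point problem}. Bellamy \cite{Bel} found a tree-like continuum without this property, and Minc \cite{Minc} found one carrying a homeomorphism without periodic points. On the positive side, Hagopian proved that a map which sends each arc-component into itself has a fixed point in each of the following cases:

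(1) the continuum is tree-like \cite{Hag98};

(2) the continuum is indecomposable and lies in the plane, which it is allowed to separate \cite{Hag88}.

In an indecomposable continuum one would like to replace arc-components by composants. Hagopian, Marsh and Prajs \cite{HMP} showed that (1) then fails: starting from Bellamy's example, they built an indecomposable tree-like continuum with a composant-preserving fixed-point-free homeomorphism. This leaves the following problem, which to our knowledge has remained open in both settings. \emph{Can a composant-preserving homeomorphism be fixed-point-free if all proper subcontinua have the fixed point property?}

We show that it cannot. Our results concern homeomorphisms only. In the plane they reduce the composant version of (2) to the plane fixed point problem, which we do not solve. We first fix the terminology, for which \cite{Nad} is a general reference.

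A \emph{continuum} is a non-empty compact connected metric space, possibly a point. A nondegenerate continuum $M$ is \emph{indecomposable} if it is not the union of two proper subcontinua; equivalently, all its proper subcontinua are nowhere dense. The \emph{composant} of a point is the union of the proper subcontinua that contain it. The composants of an indecomposable continuum partition it into uncountably many dense sets of first category. A homeomorphism $h$ of $M$ onto itself is \emph{composant-preserving} if $h(K)=K$ for each composant $K$. A set $Y$ is \emph{invariant} if $h(Y)=Y$.

A continuum is \emph{acyclic} if each continuous map from it to $\R/\Z$ has a continuous lift to $\R$. A metric space is \emph{hereditarily acyclic} if all continua contained in it are acyclic. Tree-like continua are hereditarily acyclic. So are all one-dimensional acyclic continua, which need not be tree-like \cite{CC}. If two points $x,y$ of a hereditarily acyclic space lie in a continuum, there is a smallest such continuum (Lemma \ref{helly}), denoted by $[x,y]$.

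We can now state the results.

\begin{thm}\label{main}
Let $M$ be an indecomposable continuum which is hereditarily acyclic or lies in the plane, and let $h$ be a composant-preserving homeomorphism of $M$. Then every composant of $M$ contains an invariant continuum.
\end{thm}

The answer to the problem above is an immediate consequence.

\begin{cor}\label{fpp}
If, in addition, the proper subcontinua of $M$ have the fixed point property for homeomorphisms, then $h$ has a fixed point in every composant.
\end{cor}

\begin{cor}\label{plane}
Let $h$ be a composant-preserving homeomorphism of an indecomposable plane continuum $M$.
\begin{itemize}
\item[(i)] If $h$ extends to a homeomorphism of the plane, then $h$ has a fixed point in every composant.
\item[(ii)] If $h$ has no fixed point, then $M$ contains uncountably many pairwise disjoint nonseparating continua, each of which admits a fixed-point-free homeomorphism.
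\end{itemize}
\end{cor}

\begin{cor}\label{meagre}
Let $M$ be as in Theorem \ref{main}, and let $h$ be a homeomorphism of $M$ with no invariant proper subcontinuum. Then the union of the invariant composants is of first category.
\end{cor}

\begin{rem}
Some assumption on $M$ is needed. The proper subcontinua of a solenoid are arcs or points, and the time-one map of its natural flow preserves composants without leaving any proper subcontinuum invariant. The minimal set of a Denjoy flow shows in the same way that the plane cannot be replaced by the torus.
\end{rem}

The next theorem is a substitute for the fixed point property that holds for all homeomorphisms of tree-like continua.

\begin{thm}\label{segment}
Let $h$ be a homeomorphism of a hereditarily acyclic continuum $X$. Then $h$ has a fixed point, or there is $x\in X$ such that $[x,h(x)]$ is an invariant indecomposable continuum with no invariant proper subcontinuum.
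\end{thm}

For homeomorphisms, this extends (1) to more spaces, and to connecting sets much more general than arcs.

\begin{cor}\label{join}
Let $X$ and $h$ be as in Theorem \ref{segment}. Suppose that each pair $\{x,h(x)\}$ lies in a subcontinuum which is a countable union of continua, each of them chainable or hereditarily decomposable. Then $h$ has a fixed point.
\end{cor}

Finally, the invariant continua of Theorem \ref{main} need not contain even a periodic point. The next statement with ``fixed'' in place of ``periodic'' is the result of \cite{HMP}.

\begin{thm}\label{example}
There is an indecomposable tree-like continuum with a composant-preserving homeomorphism that has no periodic point.
\end{thm}

\section{\bf Preliminaries}

\begin{lem}\label{helly}
Let $K$ be a hereditarily acyclic space.
\begin{itemize}
\item[(i)] The intersection of a non-empty family of pairwise intersecting continua in $K$ is a continuum.
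\item[(ii)] Let $A,B,C,D$ be continua in $K$ such that $A\cap B$, $B\cap C$, $C\cap D$ and $D\cap A$ are non-empty. Then $A\cap C\neq\emptyset$ or $B\cap D\neq\emptyset$.
\end{itemize}
\end{lem}

\begin{proof}
Acyclic continua are unicoherent, so any two continua in $K$ have connected intersection. If $A,B,C$ intersect pairwise, the connected set $C\cap(A\cup B)$ is the union of the non-empty closed sets $C\cap A$ and $C\cap B$. Hence $A\cap B\cap C\neq\emptyset$. Induction gives (i) for finite families, and compactness gives it in general. For (ii), apply (i) to $A\cup B$, $C$ and $D$.
\end{proof}

\begin{lem}\label{escape}
Let $h$ be a homeomorphism of a hereditarily acyclic space $K$, and let $C\subset K$ be a continuum that meets $h(C)$. Then $C$ contains an invariant continuum, or $C\cap h^n(C)=\emptyset$ for all sufficiently large $|n|$.
\end{lem}

\begin{proof}
Put $C_n=h^n(C)$. If $C_0$ meets every $C_n$, then $\bigcap_{n\in\Z}C_n$ is an invariant continuum by Lemma \ref{helly}(i). Otherwise let $m$ be the least positive integer with $C_0\cap C_m=\emptyset$, so that $m\geq2$. Suppose that $C_0$ meets some $C_n$ with $n>m$, and take the least such $n$. In the cyclic list
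\[
C_0,\quad C_1,\quad C_m\cup\dots\cup C_{n-1},\quad C_n
\]
each continuum meets the next. The first and the third are disjoint by the choice of $n$, and $C_1\cap C_n=h(C_0\cap C_{n-1})=\emptyset$. This contradicts Lemma \ref{helly}(ii).
\end{proof}

In the rest of this section $M$ is an indecomposable continuum and $(V_i)_{i\geq1}$ is a base of non-empty open sets of $M$. We write $C(M)$ for the compact space of its subcontinua, with the Hausdorff metric.

\begin{lem}\label{uniform}
Let $h$ be a homeomorphism of $M$. Suppose that the points $x$ for which $x$ and $h(x)$ lie in the same composant form a set of second category. Then there is a compact family $\B\subset C(M)\setminus\{M\}$, closed under taking subcontinua, such that for every $x\in M$ some member of $\B$ contains $x$ and $h(x)$. In particular, $h$ is composant-preserving.
\end{lem}

\begin{proof}
Let $F_i$ be the set of $x$ such that $x$ and $h(x)$ lie in a subcontinuum of $M\setminus V_i$. These sets are closed and their union is of second category. So some $F_i$ contains the closure of a non-empty open set $U$. Consider the continua that miss at least one of $U$, $V_i$, $h(U)$. Let $\B$ consist of all continua contained in a union of three of them. This family is compact and its members are nowhere dense.

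The required property is clear for $x\in U$. If $x\notin U$, the component $J$ of $M\setminus U$ containing $x$ contains a point $y\in\overline U$, by the boundary bumping theorem \cite[Chapter V]{Nad}. Choose a continuum $L\subset M\setminus V_i$ containing $y$ and $h(y)$. Then $J\cup L\cup h(J)$ belongs to $\B$ and contains $x$ and $h(x)$.
\end{proof}

\begin{lem}\label{spread}
Let $\mathcal Y$ be a closed subset of $C(M)$. If all but countably many composants contain a member of $\mathcal Y$, then all composants do.
\end{lem}

\begin{proof}
Let $F_i$ be the set of $x$ such that some subcontinuum of $M\setminus V_i$ contains both $x$ and a member of $\mathcal Y$. These sets are closed and their union is residual. So one of them has interior, and it meets every composant.
\end{proof}

\begin{thm}[\cite{Eil}]\label{eil}
Let $X\subset\mathbb C$ be a continuum. Every continuous map $\chi:X\to\R/\Z$ has the form
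\[
\chi(z)=g(z)+\frac1{2\pi}\sum_{i=1}^r n_i\arg(z-a_i)\pmod 1,
\]
where $g:X\to\R$ is continuous, $n_i\in\Z$ and $a_i\in\mathbb C\setminus X$. Moreover, $X$ is acyclic if and only if it does not separate the plane.
\end{thm}

\begin{lem}\label{countable}
If $M$ lies in the plane, then all but countably many of its composants are hereditarily acyclic.
\end{lem}

\begin{proof}
Let $C$ be a proper subcontinuum that separates the plane. Since $M$ is indecomposable, $M\setminus C$ is connected. So some component of $\mathbb C\setminus C$ misses $M$. It is a component of $\mathbb C\setminus M$ whose boundary lies in the composant containing $C$. As $\mathbb C\setminus M$ has countably many components, only countably many composants arise in this way. Now use Theorem \ref{eil}.
\end{proof}

\section{\bf Proof of Theorem \ref{main} and Corollaries \ref{plane} and \ref{meagre}}

We will see that $h$ acts like a translation on a hereditarily acyclic composant without invariant continua. This yields a map to the circle that counts passages through a cross-section, as in Schwartzman's theory of flows \cite{Sch}. In the plane we finish with an argument of Poincar\'e--Bendixson type.

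\begin{proof}[Proof of Theorem \ref{main}]
The invariant continua form a closed subset of $C(M)$. By Lemmas \ref{spread} and \ref{countable}, it is enough to treat a hereditarily acyclic composant $K$. Suppose that $K$ contains no invariant continuum.

Take $\B$ from Lemma \ref{uniform}, and put $I(z)=[z,h(z)]$ for $z\in K$. Then $I(z)\in\B$ and $h(I(z))=I(h(z))$. For $A\subset M$, let $\St(A)$ be the union of the members of $\B$ that meet $A$. If $A$ is compact, so is $\St(A)$. If $A$ is a continuum in $K$, so is $\St(A)$. We will also use the following fact:
\begin{equation}\label{usc}
\begin{gathered}
\text{if $O$ is open and $\St(A)\subset O$,}\\
\text{then $\St(G)\subset O$ for some open set $G\supset A$.}
\end{gathered}
\end{equation}
Indeed, one can take $G=M\setminus\St(M\setminus O)$.

Fix $x\in K$, and put $E=\St(I(x))$ and $E_j=h^j(E)$. Note that $E_j$ meets $E_{j+1}$. Call a function on $K$ \emph{admissible} if it is continuous on each continuum contained in $K$.

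\medskip
\textit{Claim 1. There is an admissible function $t:K\to\R$ such that $t\circ h=t+1$, and each set $t^{-1}([-a,a])$ is compact and lies in a continuum in $K$.}

Every continuum $C\subset K$ lies in a continuum in $K$ that contains $E$. Applying Lemma \ref{escape} to the latter, we see that $C$ meets only finitely many $E_j$, and that $C\cap h^n(C)=\emptyset$ for large $|n|$. In particular, there is $m$ such that $E_i\cap E_j=\emptyset$ whenever $|i-j|>m$.

We check that the sets $E_j$ cover $K$. Given $y\in K$, choose a continuum $C\subset K$ containing $x$ and $y$, and $n>0$ with $C\cap h^n(C)=\emptyset$. Apply Lemma \ref{helly}(ii) to
\[
C,\qquad \bigcup_{i=0}^{n-1}I(h^i(x)),\qquad h^n(C),\qquad \bigcup_{j=0}^{n-1}I(h^j(y)).
\]
It shows that some $I(h^i(x))$ meets some $I(h^j(y))$. Then $I(h^{j-i}(y))$ meets $I(x)$, so $y\in E_{i-j}$.

Let $H=\bigcup_{|j|\leq m}E_j$. The set $H\cap\bigcup_{|j|>m}E_j$ is compact and disjoint from $E$. Choose a continuous function $\rho:H\to[0,1]$ that vanishes on this set and equals $1$ on $E$, and put $\rho=0$ on $K\setminus H$. Then $\rho$ is continuous on each $E_j$, hence admissible. Define
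\[
t(y)=\frac{\sum_{j\in\Z}j\,\rho(h^{-j}(y))}{\sum_{j\in\Z}\rho(h^{-j}(y))}.
\]
On $E_k$ the denominator is at least $1$, and only the terms with $|j-k|\leq2m$ can be non-zero. So $t$ is admissible and $|t-k|\leq 2m$ on $E_k$. Thus $t^{-1}([-a,a])$ is a closed subset of a finite union of consecutive sets $E_k$. Clearly $t\circ h=t+1$, and Claim 1 is proved.

\medskip
Subtracting a constant, we assume that $t<0$ on $E$. The function $t$ takes all real values, and it is bounded on each continuum in $K$. It follows that
\begin{equation}\label{dense}
\bigcup_{j\geq k}I(h^j(y))\ \text{ is dense in $M$ for all $y\in K$ and $k\geq0$.}
\end{equation}
Otherwise the closure of this set would be a continuum in $K$ on which $t$ is unbounded.

Any continuous map $\chi:M\to\R/\Z$ has an admissible lift $\widetilde\chi:K\to\R$. To obtain it, fix the value at $x$ and lift on each continuum in $K$ containing $x$. These lifts agree, because the union of two such continua is again acyclic. We will use the standard fact that a continuous lift on a compact set extends to a lift on a neighborhood of that set.

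\medskip
\textit{Claim 2. Let $\chi$ and $\widetilde\chi$ be as above, and fix $n$. Let $L_k\subset K$ be continua, each a union of at most $n$ members of $\B$. If $z_k,z'_k\in L_k$ converge to $z,z'\in K$, then}
\[
\widetilde\chi(z'_k)-\widetilde\chi(z_k)\longrightarrow\widetilde\chi(z')-\widetilde\chi(z).
\]

Passing to subsequences, we may assume that $L_k$ converges to a continuum $L$. It is a union of at most $n$ members of $\B$, so it is proper. It contains $z$ and $z'$, so it lies in $K$. Extend $\widetilde\chi|_L$ to a lift of $\chi$ on a neighborhood of $L$. For large $k$ this neighborhood contains $L_k$, and on $L_k$ the extension differs from $\widetilde\chi$ by a constant. Claim 2 follows.

\medskip
Put $c_n=\widetilde\chi\circ h^n-\widetilde\chi$ for $n\geq1$. By Claim 2, each $c_n$ is continuous on $K$ for the topology inherited from $M$.

\medskip
\textit{Claim 3. The map $\chi$ can be chosen so that, for every $z\in K$:}
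\begin{itemize}
\item[(a)] \textit{$c_1(z)\geq0$, and $\widetilde\chi(I(z))$ has diameter at most $1$;}
\item[(b)] \textit{$c_n(z)\to+\infty$ as $n\to\infty$.}
\end{itemize}

Let $\Sigma_0=t^{-1}([0,1])$. The set $\St(\Sigma_0)$ lies in a continuum in $K$, so there is $a>1$ with $|t|<a$ on $\St(\Sigma_0)$. By Tietze's theorem, there is a continuous function $\tau:M\to\R$ that agrees with $t$ on $t^{-1}([-a-1,a+1])$. Put
\[
A=t^{-1}([-a,a]),\qquad N=\tau^{-1}([-a,a]).
\]
Then $A\subset N\neq M$. Let $C$ be a component of $N$ that meets $A$. It is a continuum in $K$. The set $C\cap A$ is closed, and it is open in $C$ because it equals $\{z\in C:|t(z)|<a+1\}$. Hence $C\subset A$.

The open set
\[
O=\{z\in M:\ |\tau(z)|<a\ \text{ and }\ \tau(h(z))>\tau(z)\}
\]
contains $\St(\Sigma_0)$. By \eqref{usc}, there is an open set $G\supset\Sigma_0$ with $\St(G)\subset O$. The compact set $A'=\tau^{-1}([0,1])\setminus G$ lies in $N\setminus A$, so no component of $N$ meets both $A$ and $A'$. By the cut wire theorem \cite[Theorem 5.2]{Nad}, there is a set $W$, open and closed in $N$, that contains $A$ and misses $A'$. The compact set $\Sigma=W\cap\tau^{-1}([0,1])$ lies in $G$. As $O\subset N$ and the members of $\B$ are connected, we get
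\begin{equation}\label{tube}
\St(\Sigma)\subset W\cap O.
\end{equation}

Let $\psi(s)=\min\{1,\max\{0,s\}\}$. Define $\chi=\psi\circ\tau\pmod1$ on $W$, and $\chi=0$ on $M\setminus W$. This map vanishes on the open set $M\setminus\Sigma$ and is continuous on the open set $W\cap\{|\tau|<a\}$, which contains $\Sigma$. So it is continuous.

If $I(z)$ misses $\Sigma$, then $\widetilde\chi$ is constant on $I(z)$. Otherwise \eqref{tube} shows that $\widetilde\chi-\psi\circ\tau$ is constant on $I(z)$ and that $\tau(h(z))>\tau(z)$. This proves (a).

Next we show that
\begin{equation}\label{gain}
c_1(z)\geq\psi(t(z)+1)-\psi(t(z))\qquad(z\in K).
\end{equation}
If the right side is zero, this follows from (a). If not, then $-1<t(z)<1$, so $I(z)$ meets $\Sigma_0$. In this case $I(z)\subset A\subset W$ and $\tau=t$ on $I(z)$, so equality holds.

Summing \eqref{gain} along orbits, and using that $t$ is bounded and negative on $E$, we find $p$ with $c_p\geq1$ on $E$. Now $c_p$ is continuous on $K$ and $\St(\{x\})\subset E$. By \eqref{usc}, $x$ has an open neighborhood $G'$ such that $c_p>1/2$ on $K\cap\St(G')$. For $z\in K$, \eqref{dense} gives infinitely many $j\geq0$ such that $I(h^j(z))$ meets $G'$. For each of them, $c_p(h^j(z))>1/2$. Since $c_1\geq0$, this proves (b), and with it Claim 3.

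\medskip
If $M$ is acyclic, then $\chi$ has a continuous, hence bounded, lift on $M$. On $K$ this lift differs from $\widetilde\chi$ by a constant, which contradicts (b).

It remains to treat the case $M\subset\mathbb C$. Write $\chi$ as in Theorem \ref{eil} and extend $g$ to the plane. This extends $\chi$ to $\Omega=\mathbb C\setminus\{a_1,\dots,a_r\}$. Put $b=\sum|n_i|$. Then
\begin{equation}\label{degree}
|\deg(\chi|_\gamma)|\leq b\quad\text{for every simple closed curve $\gamma\subset\Omega$.}
\end{equation}
Let $I_j=I(h^j(x))$ and $\Gamma=\bigcup_{j\geq0}I_j$. Choose a closed round disk $D_0\subset\Omega$ centered at $x$, and a lift $\lambda$ of $\chi$ on $D_0$. The function $\nu=\widetilde\chi-\lambda$ takes integer values on $\Gamma\cap D_0$.

\medskip
\textit{Claim 4. There is a closed round disk $D\subset D_0$ centered at $x$ such that distinct values of $\nu$ on $\Gamma\cap D$ differ by more than $b$.}

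If not, there are $z_k\in I_{i_k}$ and $z'_k\in I_{j_k}$, with $i_k\leq j_k$, such that
\begin{equation}\label{close}
z_k\to x,\qquad z'_k\to x,\qquad 1\leq|\nu(z'_k)-\nu(z_k)|\leq b.
\end{equation}
The continuous functions $c_n$ increase to $+\infty$ on the compact set $E$. So $c_n>b+3$ on $E$ for some $n$. As before, \eqref{usc} gives $c_n(h^{i_k}(x))>b+3$ for all large $k$. If $j_k\geq i_k+n$, then by (a)
\[
\widetilde\chi(z'_k)-\widetilde\chi(z_k)\geq c_n(h^{i_k}(x))-2>b+1.
\]
For large $k$ this is incompatible with \eqref{close}, since $\lambda(z'_k)-\lambda(z_k)\to0$. So $j_k-i_k<n$ for all large $k$. Claim 2, applied to $I_{i_k}\cup\dots\cup I_{j_k}$, now gives $\nu(z'_k)-\nu(z_k)\to0$. This again contradicts \eqref{close}, and Claim 4 is proved.

\medskip
By \eqref{dense} and Claim 3, $\nu$ is unbounded on $\Gamma\cap D$. Choose $j$ and $z\in I_j\cap D$ with $\nu(z)\neq\nu(x)$, and let $L=I_0\cup\dots\cup I_j$. Extend $\widetilde\chi|_L$ to a lift $\mu$ of $\chi$ on an open set $U\subset\Omega$. The function $\mu-\lambda$ is locally constant on $U\cap D$. The points where its value does not belong to $\nu(L\cap D)$ form a closed subset of $U$ that misses $L$. Delete them from $U$, and then replace $U$ by its component containing $L$.

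Join $x$ to $z$ by an arc in $U$. On the intersection of this arc with $D$, the function $\mu-\lambda$ is locally constant but not constant. So there is a subarc that meets $D$ exactly in its endpoints $u,v$, and such that $(\mu-\lambda)(u)\neq(\mu-\lambda)(v)$. Together with the segment from $v$ to $u$, it forms a simple closed curve in $\Omega$. The degree of $\chi$ on this curve is
\[
\mu(v)-\mu(u)+\lambda(u)-\lambda(v).
\]
This is the difference of two distinct values of $\nu$ on $\Gamma\cap D$. By Claim 4 its absolute value exceeds $b$, contrary to \eqref{degree}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{plane}]
By Theorem \ref{main}, Lemma \ref{countable} and Theorem \ref{eil}, all but countably many composants contain an invariant nonseparating continuum. This gives (ii). In case (i), each of these continua contains a fixed point by \cite{CL,Bell}. We conclude by Lemma \ref{spread}, applied to the family of singletons of fixed points.
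\end{proof}

\begin{proof}[Proof of Corollary \ref{meagre}]
If the union were of second category, $h$ would be composant-preserving by Lemma \ref{uniform}. Theorem \ref{main} would then give an invariant proper subcontinuum.
\end{proof}

\section{\bf Proof of Theorem \ref{segment} and Corollary \ref{join}}

The first step, the passage to an indecomposable continuum, is classical; see \cite{Ham38,FM}. We include the short argument.

\begin{proof}[Proof of Theorem \ref{segment}]
Assume that $h$ has no fixed point. By Zorn's lemma there is a minimal invariant subcontinuum $Y$, and it is nondegenerate.

Suppose that $Y=A\cup B$, where $A$ and $B$ are proper subcontinua. Both have interior in $Y$. The non-empty set $h(A\cap B)$ meets one of them, say $A$, and then $A$ meets $h(A)$. By Lemma \ref{escape} and minimality, $A\cap h^n(A)=\emptyset$ for large $n$. So the invariant continuum
\[
\bigcap_{k\geq0}\overline{\bigcup_{n\geq k}h^n(A)}
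\]
misses the interior of $A$, which contradicts minimality. Thus $Y$ is indecomposable.

By Corollary \ref{meagre}, there is $x\in Y$ such that $x$ and $h(x)$ lie in different composants of $Y$. This means that $[x,h(x)]=Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{join}]
Suppose that $h$ has no fixed point, and take $Y=[x,h(x)]$ from Theorem \ref{segment}. Then $Y\subset\bigcup_{i\geq1}C_i$, where each continuum $C_i$ is chainable or hereditarily decomposable. By Baire's theorem, some $Y\cap C_i$ has interior in $Y$. It is a continuum by Lemma \ref{helly}, and $Y$ is indecomposable, so $Y\subset C_i$. Then $C_i$ is not hereditarily decomposable. Hence $C_i$, and with it $Y$, is chainable. By \cite{Ham51}, $h$ has a fixed point in $Y$, a contradiction.
\end{proof}

\section{\bf Proof of Theorem \ref{example}}

A one-dimensional continuum is tree-like if and only if it has trivial shape \cite{CC}. A surjective map between finite-dimensional compacta whose fibers have trivial shape is a shape equivalence \cite{Sher}. Together these facts give the following.

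\begin{thm}[\cite{CC,Sher}]\label{cell}
If a one-dimensional continuum maps onto a tree-like continuum so that every fiber is a point or a tree-like continuum, then it is tree-like.
\end{thm}

\begin{proof}[Proof of Theorem \ref{example}]
By \cite{Minc}, there is a homeomorphism $\varphi$ without periodic points on a tree-like continuum $Y$. Fix $y\in Y$.

Let $Q$ be the Knaster continuum, that is, the inverse limit of $[0,1]$ under $T(s)=1-|2s-1|$. It is chainable and indecomposable. Let $\pi:Q\to[0,1]$ be the projection $(z_n)_{n\geq0}\mapsto z_0$. Put $\kappa_0(s)=s^2$. On each maximal interval of monotonicity $J$ of $T^n$, put
\[
\kappa_n=(T^n|_J)^{-1}\circ\kappa_0\circ T^n.
\]
These are homeomorphisms of $[0,1]$ with $T\circ\kappa_{n+1}=\kappa_n\circ T$, so they induce a homeomorphism $\kappa$ of $Q$. For each $z\in Q$, the inverse limit of the intervals between $z_n$ and $\kappa_n(z_n)$ is a proper subcontinuum $A_z$ containing $z$ and $\kappa(z)$.

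Let $s_n=2^{-2^n}$ for $n\in\Z$, and let
\[
Z=\pi^{-1}\big(\{0,1\}\cup\{s_n:n\in\Z\}\big).
\]
This invariant compact set is a countable union of zero-dimensional fibers. So it is zero-dimensional, and therefore nowhere dense. Define a locally constant map $\sigma:Q\setminus Z\to Y$ by
\[
\sigma(z)=\varphi^n(y)\quad\text{if } s_{n+1}<\pi(z)<s_n.
\]
Then $\sigma\circ\kappa=\varphi\circ\sigma$. Let $G\subset Q\times Y$ be the graph of $\sigma$, and let $N=G\cup(Z\times Y)$. Both sets are invariant under $h=\kappa\times\varphi$, and $h$ has no periodic point.

The set $N$ is compact, and each fiber of the projection $q:N\to Q$ is a point or a copy of $Y$. So the preimage under $q$ of any continuum is a continuum. By the countable sum theorem, $N$ is one-dimensional. By Theorem \ref{cell}, it is tree-like.

Let $M$ be the intersection of all subcontinua of $N$ containing $G$. By Lemma \ref{helly}, $M$ is an invariant tree-like continuum. Also $q(M)=Q$, because $q(G)$ is dense. If $M$ is the union of two subcontinua, one of them projects onto $Q$, since $Q$ is indecomposable. The fibers over $Q\setminus Z$ are points, so this subcontinuum contains $G$ and equals $M$. Thus $M$ is indecomposable.

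Finally, for $w\in M$, the set $M\cap q^{-1}(A_{q(w)})$ is a proper subcontinuum of $M$ containing $w$ and $h(w)$. Hence $h|_M$ is composant-preserving.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bell} H. Bell, \emph{A fixed point theorem for plane homeomorphisms}, Fund. Math. \textbf{100} (1978), 119--128.

\bibitem{Bel} D. P. Bellamy, \emph{A tree-like continuum without the fixed-point property}, Houston J. Math. \textbf{6} (1980), 1--13.

\bibitem{CL} M. L. Cartwright and J. E. Littlewood, \emph{Some fixed point theorems}, Ann. of Math. \textbf{54} (1951), 1--37.

\bibitem{CC} J. H. Case and R. E. Chamberlin, \emph{Characterizations of tree-like continua}, Pacific J. Math. \textbf{10} (1960), 73--84.

\bibitem{Eil} S. Eilenberg, \emph{Transformations continues en circonf\'erence et la topologie du plan}, Fund. Math. \textbf{26} (1936), 61--112.

\bibitem{FM} J. B. Fugate and L. Mohler, \emph{A note on fixed points in tree-like continua}, Topology Proc. \textbf{2} (1977), 457--460.

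\bibitem{Hag88} C. L. Hagopian, \emph{Fixed points of arc-component-preserving maps}, Trans. Amer. Math. Soc. \textbf{306} (1988), 411--420.

\bibitem{Hag98} C. L. Hagopian, \emph{The fixed-point property for deformations of tree-like continua}, Fund. Math. \textbf{155} (1998), 161--176.

\bibitem{HMP} C. L. Hagopian, M. M. Marsh and J. R. Prajs, \emph{Tree-like continua with invariant composants under fixed-point-free homeomorphisms}, Proc. Amer. Math. Soc. \textbf{140} (2012), 3655--3661.

\bibitem{Ham38} O. H. Hamilton, \emph{Fixed points under transformations of continua which are not connected im kleinen}, Trans. Amer. Math. Soc. \textbf{44} (1938), 18--24.

\bibitem{Ham51} O. H. Hamilton, \emph{A fixed point theorem for pseudo-arcs and certain other metric continua}, Proc. Amer. Math. Soc. \textbf{2} (1951), 173--174.

\bibitem{Minc} P. Minc, \emph{A periodic point free homeomorphism of a tree-like continuum}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1487--1519.

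\bibitem{Nad} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, New York, 1992.

\bibitem{Sch} S. Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. \textbf{66} (1957), 270--284.

\bibitem{Sher} R. B. Sher, \emph{Realizing cell-like maps in Euclidean space}, General Topology Appl. \textbf{2} (1972), 75--89.

\end{thebibliography}
\end{document}
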